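\documentclass[leqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\medskip\noindent{\bf Proof.}\;}{\null\hfill $\Box$\par\medskip}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\T{\mathbb T}\def\E{\mathbb E}
\def\cS{\mathcal S}\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cI{\mathcal I}\def\cJ{\mathcal J}
\def\ba{\bar\alpha}\def\amin{\alpha_{\min}}\def\amax{\alpha_{\max}}
\def\Asp{A^{s,\ba}_{p,q}}\def\eps{\varepsilon}\def\la{\langle}\def\ra{\rangle}
\def\dimB{\overline{\dim}_B\,}\def\dist{\operatorname{dist}}

\title{Universal frames for anisotropic Besov-Sobolev spaces\\ of unknown orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
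\maketitle

\begin{abstract}
Hyperbolic wavelets describe anisotropic smoothness without knowledge of the anisotropy, as long as its axes are the coordinate axes. We determine what is possible when the axes are unknown too. The loss of a basis or frame is the number of derivatives by which necessary and sufficient conditions on the moduli of its coefficients have to differ.

For the rotated Besov and Triebel-Lizorkin scales with anisotropy $\ba$ and $1\le p\le\infty$, the optimal loss among all bases and frames is $(1-\amin/\amax)\,d\,|1/2-1/p|$. Frames of curvelet type come arbitrarily close to it. Every single space with $s\ne0$, $p\ne2$ and a nontrivial anisotropy already forces a positive loss. For H\"older spaces in the plane we compute the optimal loss for every smoothness $s>0$ and every set of orientations. In any dimension, a set of orientations admits a universal frame with arbitrarily small loss if and only if its upper box dimension is zero.
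\end{abstract}

\noindent{\bf Keywords:} Hyperbolic wavelets, curvelets, anisotropic Besov and Sobolev spaces, unconditional expansions, box dimension.\\
{\bf Mathematics Subject Classification:} 42C40, 42C15, 46E35, 42B25.

\section{Introduction}

A layered or fibrous texture is smoother in some directions than in others. The anisotropic spaces $\Asp(\R^d)$, $A\in\{B,F\}$, model this by prescribing the smoothness $s/\alpha_i$ along the $i$-th coordinate axis. Each anisotropy $\ba$ has its own wavelet basis \cite{Tr06}. But the anisotropy of a signal is usually the quantity to be measured, so one needs a system that works for all these spaces at once. Abry, Clausel, Jaffard, Roux and Vedel \cite{ACJRV} showed that the hyperbolic wavelet basis does so up to logarithmic corrections. Sch\"afer, Ullrich and Vedel \cite{SUV} then proved that it is an unconditional basis of every anisotropic Sobolev space $W^{s,\ba}_p$, $1<p<\infty$.

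Both results take the axes of the anisotropy as known, although a texture has no reason to be aligned with the coordinates. An additional rotation is envisaged in \cite{ACJRV,Roux}. Directional systems such as curvelets \cite{CD} are the natural candidates for handling it, and criteria for directional regularity appear in \cite{Jaf,LSS,BB}. These concern particular transforms, just as the embedding theorems of \cite{Voi} concern particular frequency coverings. They leave open whether some other system is universal for rotated spaces, and how close to universal a system can be. We are not aware of an earlier lower bound that applies to all bases or frames.

This paper answers both questions. Let $\Asp(U)$ be the space whose axes are the columns of $U\in SO(d)$, and let $\cU\subset SO(d)$ be the set of possible orientations. We consider arbitrary expansions $f=\sum_n\la f,\psi_n^*\ra\psi_n$, redundant or not, and assume no smoothness, decay or group structure. An expansion has \emph{loss} $t$ if
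\begin{equation}\label{loss}
\Big\|\sum_n c_n\la f,\psi_n^*\ra\psi_n\Big\|_{\Asp(U)}\le C\,\|(1-\Delta)^{t/2}f\|_{\Asp(U)}\quad\text{for } |c_n|\le1,\ U\in\cU .
\end{equation}
Loss zero is unconditionality, the property established in \cite{SUV}. Arbitrarily small loss is what one needs to read off critical exponents as in \cite{ACJRV}. We write $t^*$ for the infimum of the losses of all expansions, and we put
\begin{equation}\label{par}
\beta_0:=1-\frac{\amin}{\amax},\qquad \gamma:=d\Big|\frac12-\frac1p\Big|,\qquad a:=\frac{|s|}{\amin},\qquad \mu:=\frac{d-1}2 .
\end{equation}

Our main result concerns $\cU=SO(d)$, or any set with an interior point. For all $d\ge2$, all $\ba$ and all $1\le p\le\infty$, the optimal loss of an expansion that serves every $s$ equals
\[
\beta_0\gamma=\Big(1-\frac{\amin}{\amax}\Big)\,d\,\Big|\frac12-\frac1p\Big| ,
\]
see Theorem \ref{scale}. A single space with $s\neq0$ has $t^*>0$ unless $p=2$ or $\ba=(1,\dots,1)$. Thus even the approximate characterization of \cite{ACJRV} has no counterpart for unknown axes. Call $\ba$ \emph{layered} if one component equals $\amax$ and all others equal $\amin<\amax$. In the plane this covers every nontrivial anisotropy. For layered $\ba$, Theorem \ref{main} gives the exact value
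\[
t^*=\beta_0\,\frac{a\gamma}{a+\gamma}\qquad\text{if } a\ge\mu \text{ and } \max\{p,p'\}\ge2d .
\]

We also quantify partial knowledge of the orientation. For the planar H\"older spaces $B^{s,\ba}_{\infty,\infty}$, the setting of texture analysis, the answer is complete. By Theorem \ref{holder},
\[
t^*=\beta_0\,\frac{a\kappa}{a+\kappa},\qquad \kappa:=\dimB\cU,
\]
for every $s>0$ and every nonempty $\cU\subset SO(2)$. In all dimensions, one frame has arbitrarily small loss on all the spaces $\Asp(U)$, $U\in\cU$, if and only if $\dimB\cU=0$ (Theorem \ref{class}).

These formulas balance two effects. At frequency $R$, a system that resolves angles of size $R^{-\beta}$ pays $R^{\beta\gamma}$ in $L_p$, because waves from different directions can be made to focus. This mechanism is familiar from radial Fourier multipliers, compare \cite{Fef}. For a layered anisotropy the system also pays $R^{a(\beta_0-\beta)}$ for the finer angles that it does not resolve. The difficulty is that an arbitrary expansion has no angular resolution to speak of. We have to extract one from \eqref{loss} without losing any power of $R$.

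The {\bf structure} of the paper is as follows. Section 2 contains the definitions. Sections 3 and 4 extend the hyperbolic Littlewood-Paley analysis to an arbitrary set of axes and derive all upper bounds from it. Section 5 provides estimates for arbitrary expansions, which lead to the three groups of results in Sections 6, 7 and 8.

Our {\bf notation} is standard. We write $\la\xi\ra=(1+|\xi|^2)^{1/2}$, $\la D\ra=(1-\Delta)^{1/2}$ and $e_\xi(x)=e^{i\xi\cdot x}$, while $e_1,\dots,e_d$ are the unit vectors. The Fourier transform is unitary, and the spectrum of $f$ is the support of $\hat f$. The pairing $\la\cdot,\cdot\ra$ is conjugate linear in its second entry. The torus $\T^d=(\R/2\pi\Z)^d$ carries normalized measure. By $N_\cV(\phi)$ we denote the least size of a $\phi$-net in $\cV$, and $\dimB\cV=\limsup_{\phi\to0}\log N_\cV(\phi)/\log(1/\phi)$. The letter $\sigma$ stands for independent random signs. Constants in $\lesssim$ and $\asymp$ may depend on the parameters, on the expansion and on $\eps>0$, but not on $R$, $U$, $(c_n)$ or the test functions.

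\section{Rotated spaces and tools from Fourier analysis}

\subsection{Anisotropic spaces with an orientation}

Let $d\ge2$ and $\ba=(\alpha_1,\dots,\alpha_d)>0$ with $\sum_i\alpha_i=d$. Take $\varphi_0\in C_0^\infty(\R^d)$ equal to one on $[-1,1]^d$, and put $\varphi_j=\varphi_0(2^{-j\ba}\cdot)-\varphi_0(2^{-(j-1)\ba}\cdot)$ for $j\ge1$, where $2^{-j\ba}\xi=(2^{-j\alpha_i}\xi_i)_i$. For $U\in SO(d)$ let $\Delta^U_j$ be the Fourier multiplier with symbol $\varphi_j(U^T\xi)$. The spaces $\Asp(U)$ are given by the norms
\[
\|f\|_{B^{s,\ba}_{p,q}(U)}=\|(2^{js}\Delta_j^Uf)_j\|_{\ell_q(L_p)},\qquad
\|f\|_{F^{s,\ba}_{p,q}(U)}=\|(2^{js}\Delta_j^Uf)_j\|_{L_p(\ell_q)} .
\]
Throughout, $s\in\R$ and $1\le p,q\le\infty$, with $p<\infty$ in the $F$-case. The Sobolev spaces are $W^{s,\ba}_p=F^{s,\ba}_{p,2}$, $1<p<\infty$. Uniformly in $U$ we have
\begin{equation}\label{emb}
B^{s,\ba}_{p,1}(U)\hookrightarrow\Asp(U)\hookrightarrow B^{s,\ba}_{p,\infty}(U).
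\end{equation}
The operators $\Delta_j^U$ are uniformly bounded on $L_p$. On the support of the symbol of $\Delta_j^U$ the weight
\[
m_U(\xi):=\sum_{i=1}^d\la\xi\cdot Ue_i\ra^{1/\alpha_i}
\]
is comparable to $2^j$. Moreover $\la\xi\ra^{1/\amax}\lesssim m_U(\xi)\lesssim\la\xi\ra^{1/\amin}$. If $\ba$ is layered with $\alpha_i=\amax$, we call $\omega=Ue_i$ the \emph{normal} of $U$. In that case
\begin{equation}\label{layer}
m_U(\xi)\asymp\la\xi\ra^{1/\amax}+\dist(\xi,\R\omega)^{1/\amin}.
\end{equation}

Besides Khintchine's inequality and the Riesz-Thorin theorem we use Nikolskij's inequality. It states that $\|f\|_\infty\lesssim R^{d/u}\|f\|_u$ on $\R^d$ or $\T^d$ if the spectrum of $f$ lies in $\{|\xi|\lesssim R\}$.

\subsection{Expansions and their loss}

\begin{definition}
An \emph{expansion} is a sequence $\Psi=(\psi_n,\psi_n^*)_{n\in\N}$ of pairs of tempered distributions such that $\la f,h\ra=\sum_n\la f,\psi_n^*\ra\la\psi_n,h\ra$ for all $f,h\in\cS$ with compact spectrum. For a finitely supported sequence $c$ with $|c_n|\le1$ we put $T_cf:=\sum_nc_n\la f,\psi_n^*\ra\psi_n$.

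We say that $\Psi$ has \emph{loss} $t\ge0$ on $\Asp$ over a nonempty set $\cU\subset SO(d)$ if \eqref{loss} holds for all such $c$, all $f\in\cS$ and all $U\in\cU$. The infimum over all $\Psi$ and $t$ is denoted by $t^*(\Asp,\cU)$.
\end{definition}

Every basis or frame of $L_2$, together with a dual system, is an expansion.

\begin{remark}\rm
Call a sequence norm solid if it depends monotonically on the moduli of the entries. Loss $t$ holds exactly if there are solid norms $\mathfrak a_U$ such that
\[
\Big\|\sum_n\lambda_n\psi_n\Big\|_{\Asp(U)}\lesssim\|\lambda\|_{\mathfrak a_U},\qquad
\|(\la f,\psi_n^*\ra)_n\|_{\mathfrak a_U}\lesssim\|\la D\ra^tf\|_{\Asp(U)}
\]
for finite sequences $\lambda$ and $f\in\cS$. One direction is clear. For the other, discard the terms with $\psi_n=0$ or $\psi_n^*=0$ and take $\|\lambda\|_{\mathfrak a_U}=\sup_c\|\sum c_n\lambda_n\psi_n\|_{\Asp(U)}$. So the sequence space may depend on $U$ in any way, while analysis and synthesis may not. Without the latter requirement a union of adapted bases would solve the problem trivially.
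\end{remark}

\section{Hyperbolic Littlewood-Paley analysis for a set of axes}

Let $\cV\subset S^{d-1}$ contain an orthonormal basis and let $0\le\beta\le1$. We define
\[
w_v(\xi):=|\xi\cdot v|+\la\xi\ra^{1-\beta},\qquad B_\xi:=\{\eta\in\R^d:\ |\eta\cdot v|\le w_v(\xi)\text{ for all }v\in\cV\}.
\]
For $\cV=\{e_1,\dots,e_d\}$ and $\beta=1$, the bodies $B_\xi$ have the shape of the rectangles in the hyperbolic decomposition of \cite{SUV}. For $\cV=S^{d-1}$ they have the shape of the frequency supports of $(1-\beta)$-curvelets \cite{GKKS,FS}.

The convex body $B_\xi$ contains $\pm\xi$ and the ball of radius $\inf_vw_v(\xi)\ge\la\xi\ra^{1-\beta}$. Hence
\begin{equation}\label{vol}
|B_\xi|\gtrsim\la\xi\ra\,\big(\inf_{v\in\cV}w_v(\xi)\big)^{d-1}.
\end{equation}
It is contained in the ball of radius $2\sqrt d\la\xi\ra$. Put $c_0=1/(10\sqrt d)$. If $\eta\in c_0B_\xi$, then $|\eta|\le\la\xi\ra/5$, and so $|w_v(\xi+\eta)-w_v(\xi)|\le(c_0+1/5)w_v(\xi)$. This gives
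\begin{equation}\label{slow}
\tfrac12w_v(\xi)\le w_v(\xi+\eta)\le2w_v(\xi),\qquad\tfrac12B_\xi\subset B_{\xi+\eta}\subset2B_\xi\qquad(\eta\in c_0B_\xi).
\end{equation}
Thus the $B_\xi$ form a slowly varying metric. The next lemma follows H\"ormander \cite[Sect.~1.4]{Hor}.

\begin{lemma}\label{cover}
There are countably many parallelepipeds $Q_\lambda=\xi_\lambda+M_\lambda[-1,1]^d$ of bounded overlap with
\[
(c_0/d)B_{\xi_\lambda}\subset M_\lambda[-1,1]^d\subset c_0B_{\xi_\lambda},
\]
and real functions $\rho_\lambda$ supported in $Q_\lambda$ with $\sum_\lambda\rho_\lambda^2=1$, such that the functions $\rho_\lambda(\xi_\lambda+M_\lambda\cdot)$ form a bounded set in $C^\infty$.
\end{lemma}

\begin{proof}
Let $c_1=c_0/(10d)$ and choose a maximal family of disjoint sets $\xi_\lambda+c_1B_{\xi_\lambda}$. An Auerbach basis for $B_{\xi_\lambda}$ provides $M_\lambda$. Every set $\xi+c_1B_\xi$ meets a member of the family. Then $B_\xi\subset4B_{\xi_\lambda}$ by \eqref{slow}, and so $\xi\in\xi_\lambda+5c_1B_{\xi_\lambda}\subset\xi_\lambda+M_\lambda[-\frac12,\frac12]^d$.

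The indices with $\xi\in Q_\lambda$ give disjoint subsets $\xi_\lambda+c_1B_{\xi_\lambda}$ of $\xi+4B_\xi$, each of volume $\gtrsim|B_\xi|$. So the overlap is bounded. By \eqref{slow} we also have $\|M_{\lambda'}^{-1}M_\lambda\|\lesssim1$ if $Q_\lambda$ meets $Q_{\lambda'}$. Take $\rho\in C_0^\infty((-1,1)^d)$ real and equal to one on $[-\frac12,\frac12]^d$. Put $\tilde\rho_\lambda=\rho(M_\lambda^{-1}(\cdot-\xi_\lambda))$ and $\rho_\lambda=\tilde\rho_\lambda(\sum_{\lambda'}\tilde\rho_{\lambda'}^2)^{-1/2}$.
\end{proof}

For $k\in\N_0$ let $R=2^k$ and $\cI_k:=\{\lambda:R\le\la\xi_\lambda\ra<2R\}$. Bounded overlap and \eqref{slow} yield, for every index set $\cJ$,
\begin{equation}\label{count}
\#\cJ\lesssim\int_{\bigcup_{\lambda\in\cJ}Q_\lambda}\frac{d\xi}{|B_\xi|}.
\end{equation}

\begin{lemma}\label{number}
We have $\#\cI_k\lesssim\big((k+1)N_\cV(R^{-\beta})\big)^d$. If $d=2$, then $\#\cI_k\lesssim(k+1)N_\cV(R^{-\beta})$.
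\end{lemma}

\begin{proof}
Let $\cV_k\subset\cV$ consist of a minimal $R^{-\beta}$-net and an orthonormal basis, and let $\la\xi\ra\asymp R$. If $|v-v'|\le R^{-\beta}$, then $w_v(\xi)\asymp w_{v'}(\xi)$. If in addition $|\eta|\lesssim R$, then $|\eta\cdot v-\eta\cdot v'|\lesssim w_v(\xi)$. Hence the body defined by $\cV_k$ in place of $\cV$ is contained in $CB_\xi$.

Choose $v_1,\dots,v_d\in\cV_k$ that maximize $|\det(v_l/w_{v_l}(\xi))_l|$. By Cramer's rule, each $v/w_v(\xi)$ with $v\in\cV_k$ is a combination of these $d$ vectors with coefficients in $[-1,1]$. So $CB_\xi$ contains $\{\eta:|\eta\cdot v_l|\le w_{v_l}(\xi)/d\text{ for all }l\}$, and
\[
|B_\xi|^{-1}\lesssim\sum_{v_1,\dots,v_d\in\cV_k}|\det(v_1,\dots,v_d)|\prod_{l=1}^d(1+|\xi\cdot v_l|)^{-1}.
\]
After the substitution $y_l=\xi\cdot v_l$, each term has integral $\lesssim(k+1)^d$ over $\{|\xi|\lesssim R\}$. If $d=2$, then \eqref{vol} gives $|B_\xi|^{-1}\lesssim R^{-1}\sum_{v\in\cV_k}(1+|\xi\cdot v|)^{-1}$, and each term has integral $\lesssim k+1$. Now apply \eqref{count}.
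\end{proof}

\section{Hyperbolic frames and their loss}

As in Borup and Nielsen \cite{BN}, the covering produces a frame. Define
\[
\hat\psi_{\lambda,\bar k}(\xi):=|Q_\lambda|^{-1/2}\rho_\lambda(\xi)\exp\big(-i\pi\,\bar k\cdot M_\lambda^{-1}\xi\big),\qquad\bar k\in\Z^d .
\]
The normalized exponentials form an orthonormal basis of $L_2(Q_\lambda)$. So these Schwartz functions form a Parseval frame of $L_2(\R^d)$. We denote it by $\Psi(\cV,\beta)$ and take $\psi^*=\psi$. Let $T_{c,\cJ}$ be the part of $T_c$ with $\lambda\in\cJ$.

\begin{lemma}\label{opnorm}
For $\cJ\subset\cI_k$ and $1\le p\le\infty$ we have $\|T_{c,\cJ}\|_{L_p\to L_p}\lesssim\min\{\#\cJ,\,R^{\beta\gamma+\eps}\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{cover}, $|\psi_{\lambda,\bar k}(x)|\lesssim|Q_\lambda|^{1/2}(1+|M_\lambda^Tx-\pi\bar k|)^{-J}$ for every $J$. So the kernel of $T_{c,\{\lambda\}}$ is bounded by $C_J|Q_\lambda|(1+|M_\lambda^T(x-y)|)^{-J}$. This proves the bound $\#\cJ$.

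Let $K$ be the kernel of $T_{c,\cJ}$. This operator has norm at most one on $L_2$, and it only sees frequencies $|\xi|\lesssim R$. Hence $\|K(\cdot,y)\|_2\lesssim R^{d/2}$. By the Cauchy-Schwarz inequality, the ball $|x-y|\le R^{\beta-1+\eps/d}$ contributes $\lesssim R^{\beta d/2+\eps}$ to $\|K(\cdot,y)\|_1$. Its complement contributes $O(1)$, because $|M_\lambda^Tx|\gtrsim R^{1-\beta}|x|$, $\#\cI_k\lesssim R^d$ and $J$ is arbitrary. This settles $p=1$. The adjoint has the same form, which settles $p=\infty$. Interpolation with $p=2$ finishes the proof.
\end{proof}

\begin{theorem}\label{upper}
Let $\cV$ contain $Ue_i$ for all $U\in\cU$ and all $i$. Assume that $\beta\ge\beta_0$ or that $\ba$ is layered. Then $\Psi(\cV,\beta)$ has loss $t$ on $\Asp$ over $\cU$ for every
\[
t>\max\{t_0,\ a(\beta_0-\beta)\}.
\]
Here one may always take $t_0=\beta\gamma$. One may take $t_0=\beta\,\dimB\cV$ if $d=2$, and $t_0=0$ if $\dimB\cV=0$.
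\end{theorem}

\begin{proof}
{\em Step 1.} In all three cases Lemmas \ref{number} and \ref{opnorm} give $\|T_{c,\cJ}\|_{L_p\to L_p}\lesssim R^{t_0+\eps}$ for $\cJ\subset\cI_k$. Fix $U\in\cU$, and suppose that $m_-\le m_U\le m_+$ on $Q:=\bigcup_{\lambda\in\cJ}Q_\lambda$.

Let $\Pi$ be the sum of the $O(k+1)$ blocks $\Delta_j^U$ whose symbols meet $Q$. Let $P$ be a smooth cutoff to $\{\la\xi\ra\asymp R\}$ that equals one on $Q$. Then $T_{c,\cJ}=T_{c,\cJ}(P\la D\ra^{-t})\Pi\la D\ra^t$, and $P\la D\ra^{-t}$ has norm $\lesssim R^{-t}$ on $L_p$. Since $T_{c,\cJ}f$ has spectrum in $Q$, we obtain
\begin{equation}\label{piece}
\|T_{c,\cJ}f\|_{B^{s,\ba}_{p,1}(U)}\lesssim(k+1)^2\Big(\frac{m_+}{m_-}\Big)^{|s|}R^{-t}\,\|T_{c,\cJ}\|_{L_p\to L_p}\|\la D\ra^tf\|_{B^{s,\ba}_{p,\infty}(U)} .
\end{equation}

{\em Step 2.} By \eqref{slow}, the function
\[
\tilde m(\xi):=\sum_iw_{Ue_i}(\xi)^{1/\alpha_i}\asymp m_U(\xi)+\la\xi\ra^{(1-\beta)/\amin}
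\]
is comparable to a constant on each $Q_\lambda$. If $\beta\ge\beta_0$, then $\tilde m\asymp m_U$ everywhere. We split $\cI_k$ into $O(k+1)$ sets $\cJ$ according to the dyadic size of $m_U(\xi_\lambda)$. Each of them has $m_+\asymp m_-$. We sum \eqref{piece} over $\cJ$ and $k$ and use \eqref{emb}.

{\em Step 3.} Let $\beta<\beta_0$, let $\ba$ be layered, and let $\omega$ be the normal of $U$. Call $\lambda\in\cI_k$ singular if $Q_\lambda$ meets $\{\dist(\xi,\R\omega)\le\la\xi\ra^{1-\beta}\}$. For the other indices \eqref{layer} gives $\tilde m\asymp m_U$ on $Q_\lambda$, so Step 2 applies to them.

Apply \eqref{slow} to the columns of $U$ other than $\omega$. It shows that every singular $Q_\lambda$ lies in the tube $\{|\xi|\lesssim R,\ \dist(\xi,\R\omega)\lesssim R^{1-\beta}\}$. By \eqref{vol} and \eqref{count} there are $O(1)$ singular indices, so the corresponding operator has norm $O(1)$. On their union, $(m_+/m_-)^{|s|}\lesssim R^{a(\beta_0-\beta)}$. Hence \eqref{piece} is again summable over $k$.
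\end{proof}

\section{Estimates for arbitrary expansions}

From now on $\Psi$ is any expansion with loss $t$ on $\Asp$ over $\cU$, where $s\ne0$ and $\beta_0>0$. The number $R$ is large, and
\[
\delta:=R^{-\beta_0},\qquad\bar p:=\max\{p,p'\},\qquad\underline p:=\min\{p,p'\}.
\]
The letters $E,E'$ denote compact subsets of an annulus $\{|\xi|\asymp R\}$. We put
\[
\Lambda(f,h):=\sum_n|\la f,\psi_n^*\ra|\,|\la\psi_n,h\ra|,\qquad
L(E,E'):=R^t\inf_{U\in\cU}\Big(\frac{\max_Em_U}{\min_{E'}m_U}\Big)^{|s|}.
\]

\begin{lemma}\label{block}
Let $f,h\in\cS$ have spectra within distance one of $E$ and $E'$, respectively. If $s>0$, then
\begin{equation}\label{basic}
\Lambda(f,h)\lesssim L(E,E')\,\|f\|_p\|h\|_{p'} .
\end{equation}
If $s<0$, the expansion $(\psi_n^*,\psi_n)_n$ satisfies \eqref{basic} with $p$ and $p'$ interchanged.
\end{lemma}

\begin{proof}
Fix $U\in\cU$ and put $m_+=\max_Em_U$, $m_-=\min_{E'}m_U$. A shift of length at most one changes $m_U$ by a bounded factor. So $\Delta_j^Uf\ne0$ requires $2^j\lesssim m_+$, and the symbol of $\Delta_j^U$ meets the spectrum of $h$ only if $2^j\gtrsim m_-$. For $s>0$ it follows that
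\[
\|\la D\ra^tf\|_{B^{s,\ba}_{p,1}(U)}\lesssim R^tm_+^s\|f\|_p,\qquad|\la g,h\ra|\lesssim m_-^{-s}\|g\|_{B^{s,\ba}_{p,\infty}(U)}\|h\|_{p'} .
\]
Take $g=T_cf$ and use \eqref{emb} and $\Lambda(f,h)=\sup_c|\la T_cf,h\ra|$. For $s<0$ we get in the same way
\[
\|\la D\ra^th\|_{B^{s,\ba}_{p,1}(U)}\lesssim R^tm_-^{-|s|}\|h\|_p,\qquad|\la g,f\ra|\lesssim m_+^{|s|}\|g\|_{B^{s,\ba}_{p,\infty}(U)}\|f\|_{p'},
\]
and we take $g=T_ch$.
\end{proof}

Our lower bounds use nothing but \eqref{basic}, and $\gamma$ and $\bar p$ do not change under $p\mapsto p'$. We therefore assume \eqref{basic} for both signs of $s$.

Fix $\chi\in\cS$ with $\|\chi\|_2=1$ and spectrum in the unit ball. Define the smooth functions
\[
X_n(\xi):=\la\chi e_\xi,\psi_n^*\ra,\qquad Y_n(\xi):=\la\psi_n,\chi e_\xi\ra,\qquad Z_n:=X_nY_n .
\]
For $|\xi|,|\xi'|\asymp R$, the expansion property and \eqref{basic} give
\begin{equation}\label{one}
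\sum_nZ_n(\xi)=1,\qquad\sum_n|X_n(\xi)Y_n(\xi')|\lesssim L(\{\xi\},\{\xi'\}),\qquad\sum_n|Z_n(\xi)|\lesssim R^t .
\end{equation}
So $(Z_n)$ is a complex partition of unity in frequency. We now average over signs, and over translations in the spirit of de Leeuw's transference \cite{dL}. For bounded $f,h$ with compact spectrum put
\[
F_n^f(y):=\la\chi f(\cdot+y),\psi_n^*\ra,\quad H_n^h(y):=\la\psi_n,\chi h(\cdot+y)\ra,\quad
\tilde\Lambda(f,h):=\sum_n\int_{\R^d}|F_n^f||H_n^h|\,dy .
\]
If $f=\int e_\xi\,d\nu(\xi)$ and $h=\int e_\xi\,d\nu'(\xi)$ with complex measures $\nu,\nu'$, then
\begin{equation}\label{FH}
F_n^f(y)=\int X_n(\xi)e^{iy\cdot\xi}\,d\nu(\xi),\qquad H_n^h(y)=\int Y_n(\xi)e^{-iy\cdot\xi}\,d\overline{\nu'}(\xi).
\end{equation}

\begin{lemma}\label{avg}
Let $f$ and $h$ be bounded, with spectra in $E$ and $E'$.
\begin{enumerate}[(i)]
\item For probability measures $\nu$ on $E$ and $\nu'$ on $E'$ we have
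\[
\sum_n\|X_n\|_{L_2(\nu)}\|Y_n\|_{L_2(\nu')}\lesssim R^\eps L(E,E').
\]
\item We have $\tilde\Lambda(f,h)\lesssim L(E,E')\|f\|_p\|h\|_{p'}$. For $f,h\in\cS$ the same bound holds for $\sum_n|\int Z_n\hat f\,\overline{\hat h}\,d\xi|$.
\item If $f=\sum f_\xi e_\xi$ and $h=\sum h_\xi e_\xi$ with $\xi\in\Z^d$, then
\[
\sum_n\Big|\sum_\xi Z_n(\xi)f_\xi\overline{h_\xi}\Big|\lesssim L(E,E')\|f\|_{L_p(\T^d)}\|h\|_{L_{p'}(\T^d)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By weak approximation and Fatou's lemma we may assume that both measures have finite support. Put $f=\sum_\xi\sigma_\xi\nu(\{\xi\})^{1/2}e_\xi$, and define $h$ likewise from $\nu'$ with independent signs. By Khintchine's inequality the sum in (i) is $\lesssim\E\Lambda(\chi f,\chi h)$. The same inequality gives $\E\|\chi f\|_u\lesssim1$ for $u<\infty$. Nikolskij's inequality then gives $\E\|\chi f\|_\infty\lesssim R^{\eps}$. The same holds for $h$, and \eqref{basic} completes the argument.

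(ii) Apply \eqref{basic} to $\chi f(\cdot+y)$ and $\chi h(\cdot+y)$, and integrate in $y$. By H\"older's inequality and Fubini's theorem,
\[
\int\|\chi f(\cdot+y)\|_p\|\chi h(\cdot+y)\|_{p'}\,dy\le\|\chi\|_p\|\chi\|_{p'}\|f\|_p\|h\|_{p'} .
\]
For $f,h\in\cS$, formula \eqref{FH} and Plancherel's theorem give $\int F_n^fH_n^h\,dy=\int Z_n\hat f\,\overline{\hat h}\,d\xi$.

(iii) Argue as in (ii), with $y$ running over $\T^d$.
\end{proof}

A compact set $\Xi\subset\R^d\setminus\{0\}$ is called \emph{generic} if there is $U_0\in\cU$ with $m_{U_0}\gtrsim R^{1/\amin}$ on $R\,\Xi$ for all large $R$. In that case $L(E,E')\lesssim R^t$ for all $E,E'\subset R\,\Xi$.

\begin{lemma}\label{sep}
Let $\Xi$ be generic and let $\Gamma\subset\Z^d\cap R\,\Xi$ have $N$ points. Assume that $N\,L(\{\xi\},\{\xi'\})$ is below a sufficiently small constant for all distinct $\xi,\xi'\in\Gamma$. Let $f$ be a trigonometric polynomial with spectrum in $R\,\Xi$ whose coefficients equal one on $\Gamma$. Then
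\[
N^{1/2}\lesssim R^{t+\eps}\|f\|_{L_{\underline p}(\T^d)} .
\]
\end{lemma}

\begin{proof}
Let $\xi(n)$ maximize $|Y_n|$ on $\Gamma$. For $\xi\in\Gamma$, \eqref{one} gives
\[
\sum_{n:\,\xi(n)\ne\xi}|Z_n(\xi)|\le\sum_{\xi'\in\Gamma\setminus\{\xi\}}\sum_n|X_n(\xi)Y_n(\xi')|\le\frac12 .
\]
Hence $\sum_{n:\,\xi(n)=\xi}|Z_n(\xi)|\ge1/2$. Summing over $\xi$, we get
\[
\frac N2\le\sum_n|Z_n(\xi(n))|\le\E\sum_n\Big|\sum_{\xi\in\Gamma}\sigma_\xi Z_n(\xi)\Big| .
\]
The polynomial $h=\sum_{\xi\in\Gamma}\sigma_\xi e_\xi$ satisfies $\E\|h\|_{L_{\bar p}(\T^d)}\lesssim R^\eps N^{1/2}$. Apply Lemma \ref{avg}(iii) to $(f,h)$ if $p\le2$, and to $(h,f)$ if $p>2$.
\end{proof}

\begin{lemma}\label{cap}
Let $\ba$ be layered, and suppose that the set $\Omega$ of normals of $\cU$ has $\dimB\Omega>\kappa'>0$. Then there is a small closed cap $\mathcal C\subset S^{d-1}$ with the following properties. The set $\Xi=\{r\omega:\frac12\le r\le3,\ \omega\in2\mathcal C\}$ is generic. For a sequence $\phi\to0$, the set $\Omega\cap\mathcal C$ contains a $\phi$-separated set $\Omega_\phi$ with $\lceil\phi^{-\kappa'}\rceil$ points.
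\end{lemma}

\begin{proof}
The set $\Omega$ is infinite, so it contains two non-parallel vectors. Cover the sphere by finitely many caps, so small that each doubled cap misses the line through one of these two vectors. By \eqref{layer} every such cap yields a generic set. At least one cap meets $\Omega$ in a set of the same upper box dimension as $\Omega$.
\end{proof}

\section{Spaces of unknown orientation}

\begin{theorem}\label{main}
Let $\cU\subset SO(d)$ have an interior point, let $s\ne0$, and put $t^*=t^*(\Asp,\cU)$. Let $\beta_0,\gamma,a,\mu$ be as in \eqref{par}.
\begin{enumerate}[(i)]
\item We have $t^*\le\beta_0\gamma$. Moreover $t^*=0$ if and only if $p=2$ or $\ba=(1,\dots,1)$.
\item If $a\ge\mu$, then $\displaystyle t^*\ge\frac{a\beta_0\gamma}{a+\max\{\gamma,\mu\}}$.
\item If $\ba$ is layered, then $\displaystyle t^*\le\frac{a\beta_0\gamma}{a+\gamma}$. Equality holds if $a\ge\mu$ and $\max\{p,p'\}\ge2d$.
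\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem \ref{upper} with $\cV=S^{d-1}$, taking $\beta=\beta_0$ and $\beta=a\beta_0/(a+\gamma)$, respectively. The condition $\bar p\ge2d$ means $\gamma\ge\mu$, so equality in (iii) follows from (ii). It remains to bound the loss $t$ of an arbitrary expansion from below. We may assume $\beta_0,\gamma>0$ and $t<a\beta_0$.

{\em Step 1: Geometry.} After permuting and rotating coordinates we have $\alpha_1=\amin$ and $\alpha_d=\amax$, and the identity is interior to $\cU$. Choose $U_0\in\cU$ with $e_d\cdot U_0e_1\ne0$. Choose interior points $G_1,\dots,G_{d-1}$ of $\cU$ that fix $e_d$ and for which the vectors $G_le_1$ span $e_d^\perp$.

For $\omega\in\R^{d-1}$ let $V_\omega$ be a rotation that maps $e_d$ to the direction of $(\omega,1)$, depends continuously on $\omega$, and satisfies $V_0=I$. Take a cube $W=[-c_2,c_2]^{d-1}$ inside the unit ball, so small that $V_\omega G_l\in\cU$ for $\omega\in W$ and that $U_0$ makes
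\[
\Xi:=\{r(\omega,1):\ \tfrac12\le r\le3,\ \omega\in2W\}
\]
generic.

For $\omega\in W$ let $E_\omega:=\{Rr(\omega',1):1\le r\le2,\ |\omega'-\omega|\le\delta\}$. If $U=V_\omega G_l$ and $\xi\in E_\omega$, then $|\xi\cdot Ue_i|\lesssim R\delta=R^{\amin/\amax}$ for $i<d$. So $m_U\lesssim R^{1/\amax}$ on $E_\omega$. On the other hand, if $\xi=Rr(\omega',1)\in R\,\Xi$ and $|\omega'-\omega|\ge\vartheta/2$, then $|\xi\cdot V_\omega G_le_1|\gtrsim R\vartheta$ for some $l$. The set of these $\xi$ is therefore a union of compact sets $E_1',\dots,E_{d-1}'$ with
\begin{equation}\label{leak}
L(E_\omega,E_l')\lesssim R^t(\delta/\vartheta)^a .
\end{equation}

{\em Step 2: Proof of (i).} Let $0<b<(a\beta_0-t)/(1+a)$, $R\in\N$ and $N=\lfloor R^b\rfloor$. Consider the progression
\[
\Gamma=\{Re_d+j\lfloor c_2R/N\rfloor e_1:\ 1\le j\le N\}.
\]
The slopes of its points are separated by $\gtrsim1/N$. By \eqref{leak}, distinct points satisfy $N\,L(\{\xi\},\{\xi'\})\lesssim R^t\delta^aN^{1+a}\to0$. The Dirichlet kernel $f=\sum_{\xi\in\Gamma}e_\xi$ has $\|f\|_{L_{\underline p}(\T^d)}\lesssim N^{1/\bar p}\log(2N)$. So Lemma \ref{sep} gives $b\gamma/d\le t$. Hence $t\ge\gamma(a\beta_0-t)/(d(1+a))$, which bounds $t$ away from zero.

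{\em Step 3: Angular concentration.} From now on $a\ge\mu$. Let $t+\eps<a\beta_0$ and put
\begin{equation}\label{phi}
\phi:=\delta R^{(t+\eps)/a},\qquad\text{so that}\qquad R^t(\delta/\phi)^a=R^{-\eps}.
\end{equation}
Then $\phi\to0$ and $\phi/\delta\to\infty$. Take nonnegative functions $\tau\in C_0^\infty((1,2))$ and $\zeta\in C_0^\infty(\frac12W)$ with integral one, and let $\zeta_\delta=\delta^{1-d}\zeta(\cdot/\delta)$. Define
\[
z_n(\omega):=\int Z_n(Rr(\omega,1))\tau(r)\,dr,\qquad g_n:=(\zeta z_n)*\zeta_\delta .
\]
The functions $g_n$ are supported in $W$. By \eqref{one}, $\sum_n\int g_n=1$ and $\Sigma:=\sum_n\|g_n\|_1\in[1,\infty)$. We claim that
\begin{equation}\label{conc}
S:=\sum_n\|g_n\|_2\gtrsim\phi^{-\mu}\,\Sigma .
\end{equation}

For $\omega\in W$ let $\nu_\omega$ be the image of $\tau(r)\zeta_\delta(\omega-\omega')\,dr\,d\omega'$ under $(r,\omega')\mapsto Rr(\omega',1)$. This is a probability measure on $E_\omega$. Put $x_n(\omega)=\|X_n\|_{L_2(\nu_\omega)}$ and $y_n(\omega)=\|Y_n\|_{L_2(\nu_\omega)}$. Then $|g_n|\lesssim x_ny_n$ on $W$.

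Let $\vartheta\ge\phi$ and $\mathcal A=\{\omega'\in W:\vartheta\le|\omega'-\omega|<2\vartheta\}$. The measure $\int_{\mathcal A}\nu_{\omega'}\,d\omega'$ has mass $\lesssim\vartheta^{2\mu}$ and is carried by the sets $E_l'$ in \eqref{leak}. We apply Lemma \ref{avg}(i) to $\nu_\omega$ and to each of the $d-1$ parts. Since $a\ge\mu$, this gives
\[
\sum_nx_n(\omega)\|y_n\|_{L_2(\mathcal A)}\lesssim R^{t+\eps/2}(\delta/\vartheta)^a\vartheta^\mu\le R^{-\eps/2}\phi^\mu .
\]
Summing over $O(\log R)$ dyadic values of $\vartheta$ yields
\begin{equation}\label{far}
\sum_nx_n(\omega)\,\|y_n\|_{L_2(W\setminus B(\omega,\phi))}\lesssim\phi^\mu\qquad(\omega\in W).
\end{equation}

If some ball of radius $\phi$ carries more than half of $\int_Wy_n^2$, let $D_n$ be the concentric ball of radius $2\phi$. Otherwise let $D_n$ be empty. In both cases $\|y_n\|_{L_2(W\setminus B(\omega,\phi))}\ge2^{-1/2}\|y_n\|_{L_2(W)}$ for $\omega\notin D_n$. We integrate \eqref{far} over $W$ and use H\"older's inequality to obtain
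\[
\sum_n\|g_n\|_{L_{2/3}(W\setminus D_n)}\lesssim\sum_n\|x_n\|_{L_1(W\setminus D_n)}\|y_n\|_{L_2(W)}\lesssim\phi^\mu .
\]
Now $\|g\|_1\le\|g\|_{2/3}^{1/2}\|g\|_2^{1/2}$, so $\sum_n\|g_n\|_{L_1(W\setminus D_n)}\lesssim(\phi^\mu S)^{1/2}$ by the Cauchy-Schwarz inequality. Also $\sum_n\|g_n\|_{L_1(D_n)}\lesssim\phi^\mu S$. Therefore $\Sigma\lesssim(\phi^\mu S)^{1/2}+\phi^\mu S$. As $\Sigma\ge1$, this implies \eqref{conc}.

{\em Step 4: The cost of angular oscillation.} For $k\in\Z^{d-1}$ let $u_n(k)=\int\zeta z_ne^{-ik\cdot\omega}\,d\omega$. We claim that for $K\ge1$
\begin{equation}\label{osc}
\sum_n\Big(\sum_{K\le|k|<2K}|u_n(k)|^2\Big)^{1/2}\lesssim R^tK^{\mu-\gamma+\eps}.
\end{equation}
All sums over $k$ in this step have the range in \eqref{osc}. Define $h_k\in\cS$ by $\hat h_k(r(\omega,1))=\tau(r)r^{1-d}\zeta(\omega)e^{ik\cdot\omega}$. With $x=(x',x_d)$,
\[
h_k(x)=(2\pi)^{-d/2}\iint\tau(r)\zeta(\omega)e^{ik\cdot\omega}e^{ir(x'\cdot\omega+x_d)}\,dr\,d\omega .
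\]
Let $G^2=\sum_k|h_k|^2$. Clearly $\|G\|_2^2\lesssim K^{d-1}$. If $|x'|\ge K/4$, we integrate in $r$ first and apply Bessel's inequality in $\omega$. This gives
\[
G(x)^2\lesssim\int_W|\check\tau(x'\cdot\omega+x_d)|^2\,d\omega\lesssim K^{-1}.
\]
If $|x'|<K/4$, we integrate in $\omega$ first. Since $|k+rx'|\ge K/2$, we get $|h_k(x)|\lesssim K^{-d}$. Thus $\|G\|_\infty\lesssim K^{-1/2}$, and $\|G\|_u\lesssim K^{d/u-1/2}$ for $2\le u<\infty$. Note that $d/\bar p-1/2=\mu-\gamma$. By Khintchine's inequality, and Nikolskij's if $\bar p=\infty$, the function $h=\sum_k\sigma_kh_k$ satisfies
\[
\E\|h\|_{\bar p}\lesssim K^{\mu-\gamma+\eps}.
\]

Fix $f\in\cS$ with spectrum in $\Xi$ and $\hat f=1$ on the spectra of all $h_k$. If $p\le2$, we apply Lemma \ref{avg}(ii) to the functions with Fourier transforms $\hat f(\cdot/R)$ and $\hat h(\cdot/R)$. If $p>2$, we take $\overline{\hat h}(\cdot/R)$ as the first and $\hat f(\cdot/R)$ as the second. The factor $R^d$ cancels on both sides, and we are left with
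\[
\sum_n\Big|\sum_k\sigma_ku_n(k)\Big|\lesssim R^t\|h\|_{\bar p}.
\]
Taking expectations proves \eqref{osc}.

{\em Step 5: Proof of (ii).} We expand $g_n$ in a Fourier series on $\T^{d-1}$. Its $k$-th coefficient is $\lesssim\|g_n\|_1$, and it is also $\lesssim|u_n(k)|(1+\delta|k|)^{-d}$. We use the first bound for $|k|<K_0:=c/\phi$, and the second together with \eqref{osc} for the remaining $k$. This gives
\[
S\lesssim c^\mu\phi^{-\mu}\Sigma+R^t\sum_{K=2^jK_0,\ j\ge0}K^{\mu-\gamma+\eps}(1+\delta K)^{-d},
\]
with a constant independent of $c$. For small fixed $c$, the first term is absorbed by \eqref{conc}. Since $\Sigma\ge1$, we arrive at
\[
\phi^{-\mu}\lesssim R^{t+2\eps}\max\{\phi^{\gamma-\mu},\delta^{\gamma-\mu}\}.
\]
Insert \eqref{phi}, let $R\to\infty$ and then $\eps\to0$. We find $t(1+\gamma/a)\ge\beta_0\gamma$ if $\gamma\ge\mu$, and $t(1+\mu/a)\ge\beta_0\gamma$ if $\gamma<\mu$.
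\end{proof}

Letting $|s|\to\infty$ in (ii) and recalling Theorem \ref{upper}, we obtain the sharp result for the whole scale.

\begin{theorem}\label{scale}
Let $\cU\subset SO(d)$ have an interior point, and let $\ba$ and $1\le p\le\infty$ be arbitrary. If an expansion has loss $t$ on $\Asp$ over $\cU$ for an unbounded set of values $s$, then
\[
t\ge\Big(1-\frac{\amin}{\amax}\Big)\,d\,\Big|\frac12-\frac1p\Big| .
\]
The Parseval frame $\Psi(S^{d-1},\beta_0)$ has every strictly larger loss over $SO(d)$, for all $s$ and $q$.
\end{theorem}

\begin{remark}\rm
(i) The lower bounds do not require the constant in \eqref{loss} to be uniform over $SO(d)$. The left side of \eqref{loss} is lower semicontinuous in $U$ by Fatou's lemma, and the right side is continuous for $f\in\cS$. So the set of $U$ for which a given constant works is closed. By Baire's theorem one of these sets has an interior point.

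(ii) If $\ba$ is unknown as well, the optimal loss for the whole scale is $d|1/2-1/p|$. The proof of Theorem \ref{upper} gives the same exponent for the frame built on unit cubes, which is a Gabor frame. In this situation no multiscale system does better than windowed Fourier series.

(iii) For a single space, Theorem \ref{main} does not give the exact value of $t^*$ if $2<\max\{p,p'\}<2d$, if $a<\mu$, or if $\ba$ is not layered. We also do not decide whether $t^*$ is attained.
\end{remark}

\section{H\"older spaces in the plane}

For planar H\"older spaces no restriction on $a$ or on $\cU$ is needed.

\begin{theorem}\label{holder}
Let $d=2$, $s>0$ and $1\le q\le\infty$. For every nonempty $\cU\subset SO(2)$, with $\kappa=\dimB\cU$,
\[
t^*(B^{s,\ba}_{\infty,q},\cU)=\frac{a\beta_0\kappa}{a+\kappa}.
\]
\end{theorem}

\begin{proof}
The set $\cV$ of all columns of elements of $\cU$ has upper box dimension $\kappa$. So Theorem \ref{upper} with $\beta=a\beta_0/(a+\kappa)$ gives the upper bound.

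For the lower bound let $\beta_0>0$, $0<\kappa'<\kappa$ and $t+\eps<a\beta_0$. Take $\mathcal C$, $\Xi$ and $\Omega_\phi$ from Lemma \ref{cap}, and define $R$ by \eqref{phi}. We shall prove
\begin{equation}\label{goal}
\#\Omega_\phi\lesssim R^t .
\end{equation}
This gives $\kappa'(\beta_0-(t+\eps)/a)\le t$, and the theorem follows.

Put $\ell=1/(R\phi)$. For $\omega\in\Omega_\phi$ let $\omega^\perp$ be a unit vector orthogonal to $\omega$, and let $E_\omega=\{Rr\omega:1\le r\le2\}$. By \eqref{layer},
\begin{equation}\label{leak2}
L(E_\omega,E')\lesssim R^t(R\delta/b)^a\qquad\text{if }\la\xi\cdot\omega^\perp\ra\gtrsim b\text{ on }E'.
\end{equation}
For $b=1/\ell$ the right side equals $R^{-\eps}$.

Let $\hat h=\Theta(\cdot/R)$, where $\Theta\in C_0^\infty(\Xi)$ equals one on $\{r\omega:1\le r\le2,\ \omega\in\mathcal C\}$. Then $\|h\|_1\lesssim1$. We abbreviate $H_n=H_n^h$. With $\tau$ as in Section 6, consider the plane waves
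\[
f_\omega:=\int\tau(r)e_{Rr\omega}\,dr,\qquad|f_\omega(x)|\lesssim(1+R|x\cdot\omega|)^{-2}.
\]
Finally let $(\theta_j)_{j\ge0}$ be a dyadic resolution of unity on $\R$, with $\theta_0=1$ on $[-1,1]$ and $\theta_0=0$ outside $(-2,2)$.

{\em Step 1: Each index is assigned to one direction.} Let $\omega(n)\in\Omega_\phi$ maximize $\max_{E_\omega}|Y_n|$, and put $I_\omega=\{n:\omega(n)=\omega\}$. Define $h_\omega$ by
\[
\hat h_\omega(\xi)=\hat h(\xi)\big(1-\theta_0(4\ell\,\xi\cdot\omega^\perp)\big).
\]
Then $\|h_\omega\|_1\lesssim1$, and $\hat h_\omega=1$ on $E_{\omega'}$ for all $\omega'\in\Omega_\phi\setminus\{\omega\}$. If $\xi\in E_\omega$ and $n\notin I_\omega$, Fourier inversion in \eqref{FH} gives
\[
|Y_n(\xi)|\le\max_{E_{\omega(n)}}|Y_n|\lesssim\|H_n^{h_\omega}\|_1 .
\]
Since $|F_n^{e_\xi}|\equiv|X_n(\xi)|$, Lemma \ref{avg}(ii) and \eqref{leak2} yield
\[
\sum_{n\notin I_\omega}|Z_n(\xi)|\lesssim\tilde\Lambda(e_\xi,h_\omega)\lesssim R^{-\eps}\qquad(\xi\in E_\omega).
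\]
By \eqref{FH} we have $\int F_n^{f_\omega}H_n\,dy=2\pi\int\tau(r)Z_n(Rr\omega)\,dr$. Together with \eqref{one} this shows, for large $R$,
\begin{equation}\label{mass}
\sum_{n\in I_\omega}\int|F_n^{f_\omega}||H_n|\,dy\ge1 .
\end{equation}

{\em Step 2: Slow variation along $\omega^\perp$.} Fix an integer $M>a$ and consider the $M$-th difference
\[
h_\omega^\sharp:=\sum_{l=0}^M(-1)^l\binom Ml h(\cdot+l\ell\omega^\perp).
\]
Split it by the multipliers $\theta_j(\xi\cdot\omega^\perp)$. The $j$-th piece has $L_1$-norm $\lesssim\min\{1,2^j\ell\}^M$. Lemma \ref{avg}(ii) and \eqref{leak2} give
\begin{equation}\label{diff}
\tilde\Lambda(f_\omega,h_\omega^\sharp)\lesssim\sum_{j\ge0}R^t(R\delta2^{-j})^a\min\{1,2^j\ell\}^M\lesssim R^t(R\delta\ell)^a=R^{-\eps}.
\end{equation}
The definition of $h_\omega^\sharp$ also implies
\begin{equation}\label{shift}
|H_n(y)|\le|H_n^{h_\omega^\sharp}(y)|+2^M\sum_{l=1}^M|H_n(y+l\ell\omega^\perp)| .
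\end{equation}

{\em Step 3: Moving the waves off the origin.} All $f_\omega$ overlap at the origin, so we replace them by functions that vanish there. Let $\operatorname{sinc}u=\sin(\pi u)/(\pi u)$ and put
\[
f_\omega^\circ(x):=f_\omega(x)\operatorname{sinc}(x\cdot\omega^\perp/\ell),\qquad g_{\omega,0}:=f_\omega-f_\omega^\circ,\qquad g_{\omega,l}:=f_\omega^\circ(\cdot-l\ell\omega^\perp)
\]
for $1\le l\le M$. These functions have spectra within distance $\pi R\phi$ of $E_\omega$, hence in $R\,\Xi$. The wave $f_\omega$ is constant along $\omega^\perp$, and sinc equals one at $0$ and vanishes at the other integers. Therefore
\[
|g_{\omega,l}(x)|\lesssim(1+R|x\cdot\omega|)^{-2}\min\{1,|x|/\ell\}\qquad(0\le l\le M).
\]
As $\Omega_\phi$ is $\phi$-separated, $\sum_\omega(1+R|x\cdot\omega|)^{-2}\lesssim1+\ell/|x|$. Consequently
\begin{equation}\label{overlap}
\Big\|\sum_{\omega\in\Omega_\phi}|g_{\omega,l}|\Big\|_\infty\lesssim1 .
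\end{equation}

At each point $y$ we have $|F_n^{f_\omega}|\le2|F_n^{g_{\omega,0}}|$ or $|F_n^{f_\omega}|\le2|F_n^{f_\omega^\circ}|$. In the second case we use \eqref{shift}. Altogether,
\[
|F_n^{f_\omega}||H_n|\le2|F_n^{g_{\omega,0}}||H_n|+|F_n^{f_\omega}||H_n^{h_\omega^\sharp}|+2^{M+1}\sum_{l=1}^M|F_n^{f_\omega^\circ}||H_n(\cdot+l\ell\omega^\perp)| .
\]
We integrate and substitute $y\mapsto y-l\ell\omega^\perp$ in the last terms, which turns $F_n^{f_\omega^\circ}$ into $F_n^{g_{\omega,l}}$. By \eqref{mass} and \eqref{diff},
\begin{equation}\label{mass2}
\sum_{l=0}^M\sum_{n\in I_\omega}\int|F_n^{g_{\omega,l}}||H_n|\,dy\gtrsim1 .
\end{equation}

{\em Step 4: Summation.} Let $g_l=\sum_\omega\sigma_\omega g_{\omega,l}$. By Jensen's inequality, $\E|F_n^{g_l}(y)|\ge|F_n^{g_{\omega(n),l}}(y)|$. The sets $I_\omega$ are disjoint, so summing \eqref{mass2} over $\omega$ gives
\[
\#\Omega_\phi\lesssim\sum_{l=0}^M\E\,\tilde\Lambda(g_l,h)\lesssim R^t .
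\]
In the last step we used Lemma \ref{avg}(ii), the genericity of $\Xi$, and \eqref{overlap}. This is \eqref{goal}.
\end{proof}

\begin{remark}\rm
Take $\ba=(2/3,4/3)$, $s=2/3$ and $\cU=SO(2)$. The functions then have smoothness $1$ along the layers and $1/2$ across them. Theorem \ref{upper} gives the exponent $1/2$ both for isotropic scaling ($\beta=0$) and for parabolic scaling ($\beta=1/2$). The optimal loss is $1/4$, and it is reached in the limit by the frame with $\beta=1/4$.
\end{remark}

\section{Sets of orientations with a universal frame}

Our last theorem identifies the sets of orientations to which the approximate characterization of \cite{ACJRV} extends, with arbitrarily small loss in place of the logarithm.

\begin{theorem}\label{class}
For a nonempty set $\cU\subset SO(d)$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\dimB\cU=0$.
\item There is a Parseval frame of Schwartz functions that has loss $t$ on $\Asp$ over $\cU$ for every $t>0$ and all $A$, $s$, $\ba$, $p$, $q$.
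\item $t^*(W^{1,\ba}_p,\cU)=0$ for all $\ba$ and all $1<p<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, the set $\cV$ of all columns of elements of $\cU$ has upper box dimension zero. By Theorem \ref{upper}, the frame $\Psi(\cV,1)$ has property (ii). Clearly (ii) implies (iii).

Suppose that (i) fails. A rotation is determined by its columns, so some set $\Omega=\{Ue_i:U\in\cU\}$ has $\dimB\Omega>\kappa'>0$. Choose a layered $\ba$ with $\alpha_i=\amax$, and let $s=1$. Take $\mathcal C$, $\Xi$ and $\Omega_\phi$ from Lemma \ref{cap}, and put $N=\#\Omega_\phi$. Let $R=\phi^{-m}$, where $m\ge2$ is so large that $N\phi^{-a}\le R^{a\beta_0/4}$ for small $\phi$. The number $m$ does not depend on $p$.

For each $\omega\in\Omega_\phi$ pick a point of $\Z^d$ nearest to $R\omega$, and let $\Gamma$ be the set of these points. Consider an expansion with loss $t\le a\beta_0/2$. By \eqref{layer}, distinct points of $\Gamma$ satisfy
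\[
N\,L(\{\xi\},\{\xi'\})\lesssim NR^t(\delta/\phi)^a\le R^{-a\beta_0/4}.
\]
Let $\Theta\in C_0^\infty(\Xi)$ equal one near $\mathcal C$, and put $f=\sum_{\xi\in\Z^d}\Theta(\xi/R)e_\xi$. Poisson summation gives $\|f\|_{L_1(\T^d)}\lesssim1$, and trivially $\|f\|_\infty\lesssim R^d$. Hence $\|f\|_{L_{\underline p}(\T^d)}\lesssim R^{d/\bar p}$. Lemma \ref{sep} now yields $t\ge\kappa'/(2m)-d/\bar p$. Thus
\[
t^*(W^{1,\ba}_p,\cU)\ge\min\Big\{\frac{a\beta_0}2,\ \frac{\kappa'}{2m}-\frac d{\bar p}\Big\}.
\]
This is positive for large $p$, so (iii) fails.
\end{proof}

\begin{remark}\rm
The decisive quantity is the metric entropy of $\cU$ and not its cardinality. Sufficiently thin Cantor sets of rotations satisfy (i). The countable set of planar rotations by the angles $1/n$, $n\in\N$, has $\kappa=1/2$. By Theorem \ref{holder} it forces the loss $a\beta_0/(2a+1)$ on H\"older spaces.
\end{remark}

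\begin{thebibliography}{99}
\bibitem{ACJRV} P.~Abry, M.~Clausel, S.~Jaffard, S.~G.~Roux, B.~Vedel. Hyperbolic wavelet transform: an efficient tool for multifractal analysis of anisotropic textures. arXiv:1210.1944.
\bibitem{BB} H.~Ben Braiek, M.~Ben Slimane. Crit\`ere de r\'egularit\'e directionnelle. {\em C. R. Acad. Sci. Paris, Ser. I} 349 (2011), 385--389.
\bibitem{BN} L.~Borup, M.~Nielsen. Frame decomposition of decomposition spaces. {\em J. Fourier Anal. Appl.} 13 (2007), 39--70.
\bibitem{CD} E.~J.~Cand\`es, D.~L.~Donoho. New tight frames of curvelets and optimal representations of objects with piecewise $C^2$ singularities. {\em Comm. Pure Appl. Math.} 57 (2004), 219--266.
\bibitem{dL} K.~de Leeuw. On $L_p$ multipliers. {\em Ann. of Math.} 81 (1965), 364--379.
\bibitem{Fef} C.~Fefferman. The multiplier problem for the ball. {\em Ann. of Math.} 94 (1971), 330--336.
\bibitem{FS} A.~Flinth, M.~Sch\"afer. Multivariate $\alpha$-molecules. arXiv:1504.06976.
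\bibitem{GKKS} P.~Grohs, S.~Keiper, G.~Kutyniok, M.~Sch\"afer. Cartoon approximation with $\alpha$-curvelets. arXiv:1404.1043.
\bibitem{Hor} L.~H\"ormander. {\em The Analysis of Linear Partial Differential Operators I}. Springer, 1983.
\bibitem{Jaf} S.~Jaffard. Pointwise and directional regularity of nonharmonic Fourier series. {\em Appl. Comput. Harmon. Anal.} 28 (2010), 251--266.
\bibitem{LSS} P.~Lakhonchai, J.~Sampo, S.~Sumetkijakan. Shearlet transforms and directional regularities. {\em Int. J. Wavelets Multiresolut. Inf. Process.} 8 (2010), 743--771.
\bibitem{Roux} S.~G.~Roux, M.~Clausel, B.~Vedel, S.~Jaffard, P.~Abry. Self-similar anisotropic texture analysis: the hyperbolic wavelet transform contribution. {\em IEEE Trans. Image Process.} 22 (2013), 4353--4363.
\bibitem{SUV} M.~Sch\"afer, T.~Ullrich, B.~Vedel. Hyperbolic wavelet analysis of classical isotropic and anisotropic Besov-Sobolev spaces. arXiv:1912.08034.
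\bibitem{Tr06} H.~Triebel. {\em Theory of Function Spaces III}. Birkh\"auser, 2006.
\bibitem{Voi} F.~Voigtlaender. Embeddings of decomposition spaces. arXiv:1605.09705.
\end{thebibliography}

\end{document}
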